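# Monitoring Arithmetic Temporal Properties: A Short Proof by Backward Evaluation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Felli, Montali, Patrizi and Winkler (2023) proved that constraint graphs give correct anticipatory verdicts for LTL$_f$ with linear arithmetic and lookahead, and that monitoring is solvable for properties with finite summary. We give a short, self-contained proof of both statements. A continuation of a trace matters in only two ways: through the truth values it gives to finitely many formulas, and through the set of assignments from which it can start. Both can be computed backwards, one letter at a time. The first computation replaces the original chain of automata constructions with a single lemma. The second yields solvability without constraint graphs, by a monitor that need not be given the summary. We also show that finite summary depends only on the constraints in a property, and not on its temporal structure.

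## Introduction

A runtime monitor observes a finite execution of a system and reports whether a temporal property holds. An *anticipatory* monitor also reports whether any continuation could change that answer (Bauer, Leucker, and Schallhart 2010). For propositional LTL$_f$ (De Giacomo and Vardi 2013), this is a reachability question in a finite automaton. It becomes harder when a property compares numerical values at consecutive instants.

**Example 1.** A controller must keep raising a rational temperature offset $x$ until it is exactly zero. With $x'$ for the next value of $x$, the requirement is $\psi=(x'>x)\mathbin{\mathsf U}(x=0)$. The traces $\langle -3,-1\rangle$ and $\langle -3,2\rangle$ satisfy the same constraints at each instant, and both violate $\psi$. The first can still be repaired, by appending $0$. The second cannot.

Felli, Montali, Patrizi and Winkler (2023), henceforth FMPW, showed that this monitoring problem is unsolvable in general. Their main theorem (Thm. 29) reads the verdict off a *constraint graph* built over a DFA for the property. They conclude (Cor. 30) that monitoring is solvable under *finite summary*, a condition that goes back to Felli, Montali, and Winkler (2022). The proof rests on ten auxiliary statements. Eight concern the automaton, which is obtained through negation normal form, a lookback translation, an NFA built with an end marker, removal of that marker, and determinization. The other two relate history constraints to traces and to graph paths.

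The closest later work is by Gianola, Montali, and Winkler (2026), who treat richer theories. They avoid determinization by keeping the end marker, and they propagate preimages backwards through the NFA, but they still need that NFA and its correctness proof. Winkler et al. (2026) use progression in place of automata and leave anticipation to a satisfiability checker. Hipler et al. (2024) use backward symbolic computation for anticipation in the stream language Lola.

Our tools are classical. Backward evaluation of LTL on a finite trace appears in Roşu and Havelund (2001). Obtaining an automaton by reversing such a computation is also known (Chandra, Kozen, and Stockmeyer 1981; Zhu, Pu, and Vardi 2019). Our closure under preimages is of the kind that Henzinger, Majumdar, and Raskin (2005) use for systems with a finite trace-equivalence quotient. What appears to be new is that finite summary says exactly that this closure is finite.

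Our contributions, in the order of the paper, are as follows. (1) We replace the automata development with one lemma that follows directly from the semantics. (2) We prove the main theorem of FMPW for every DFA for the property and every summary, finite or not. (3) We prove solvability directly, using neither constraint graphs nor the correctness of any automaton. (4) We show that finite summary does not depend on the choice of DFA. So that the original statement is covered verbatim, the appendix checks by a single induction that the particular automaton of FMPW is a DFA in our sense.

## Preliminaries

Fix a finite set $V$ of variables, each ranging over $\mathbb Z$ or $\mathbb Q$, and let $A$ be the set of assignments to $V$. A *constraint* compares two linear terms of one sort over $V\cup V'$ by $=$, $\neq$, $<$ or $\le$, or, for integers, by congruence or incongruence modulo a constant. It *has lookahead* if it mentions $V'$. As in the main theorem of FMPW, lookahead is at most one step.

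We use one external fact: first-order formulas over such constraints admit effective quantifier elimination (Presburger 1929; Ferrante and Rackoff 1975). Hence one can decide whether two formulas are equivalent, and whether an assignment satisfies a formula. We identify a first-order formula with the set or relation it defines.

**Definition 2.** *Properties* are given by $\psi::=c\mid\neg\psi\mid\psi\wedge\psi\mid\mathsf X\psi\mid\psi\mathbin{\mathsf U}\psi$, where $c$ is a constraint. A *trace* is a sequence $\tau=\alpha_0\dots\alpha_n$ of assignments, $n\ge0$. At an instant $0\le i\le n$, the connectives have their usual meaning, and:

- a constraint without lookahead holds iff $\alpha_i$ satisfies it;
- a constraint with lookahead holds iff $i=n$, or it is true with $V$ read from $\alpha_i$ and $V'$ from $\alpha_{i+1}$;
- $\mathsf X\chi$ holds iff $i<n$ and $\chi$ holds at $i+1$;
- $\chi_1\mathbin{\mathsf U}\chi_2$ holds iff $\chi_2\vee(\chi_1\wedge\mathsf X(\chi_1\mathbin{\mathsf U}\chi_2))$ does.

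We write $\tau\models\psi$ if $\psi$ holds at instant $0$.

An *extension* of $\tau$ is a trace with prefix $\tau$. Counting $\tau$ itself as an extension makes no difference to the next definition.

**Definition 3.** If $\tau\models\psi$, the *monitoring state* of $\psi$ after $\tau$ is CS (currently satisfied) when some extension violates $\psi$, and PS (permanently satisfied) otherwise. If $\tau\not\models\psi$, it is CV (currently violated) when some extension satisfies $\psi$, and PV (permanently violated) otherwise. Monitoring $\psi$ is *solvable* if one can construct a procedure that computes this state from $\tau$.

Fix a property $\psi$. For each of its constraints $c$, define $\bar c$ by renaming $v$ to $v_{cur}$ if $c$ has no lookahead, and $v,v'$ to $v_{pre},v_{cur}$ otherwise. Let $C$ be the set of all $\bar c$. For assignments $\alpha,\beta$, define two *letters*:

- $\ell(\alpha,\beta)$ is the set of members of $C$ that are true with $V_{pre}$ read from $\alpha$ and $V_{cur}$ from $\beta$;
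- $\ell_0(\beta)$ is the set of members of $C$ that do not mention $V_{pre}$ and are true of $\beta$.

The images $\Theta$ of $\ell$ and $\Theta_{cur}$ of $\ell_0$ are finite and computable. They are the alphabets of FMPW, whose letters also list the negations of the false constraints. We write $\alpha\xrightarrow{a}\beta$ for the definable relation $\ell(\alpha,\beta)=a$. The *word* of $\tau$ is $w(\tau)=a_0\dots a_n$, where $a_0=\ell_0(\alpha_0)$ and $a_i=\ell(\alpha_{i-1},\alpha_i)$ for $i\ge1$. FMPW call it the word consistent with $\tau$.

## Automata from backward evaluation

Let $N$ consist of the constraints of $\psi$ with lookahead, together with $\mathsf X\chi$ for every subformula $\chi$ of $\psi$, including $\psi$ itself. A *type* is a subset of $N$. The type $t_{end}$ consists of the constraints with lookahead. These are exactly the members of $N$ that hold at the last instant of a trace.

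**Definition 4.** For a letter $a$, a type $t$ and a subformula $\chi$ of $\psi$, define $a,t\Vdash\chi$ with the usual clauses for $\neg$ and $\wedge$, and:

- for $\chi\in N$, iff $\chi\in t$;
- for a constraint $c$ without lookahead, iff $\bar c\in a$;
- for $\chi=\chi_1\mathbin{\mathsf U}\chi_2$, iff $a,t\Vdash\chi_2$, or both $a,t\Vdash\chi_1$ and $\mathsf X\chi\in t$.

Letters act on types by
$$a\cdot t=\{c\in t_{end}\mid\bar c\in a\}\ \cup\ \{\mathsf X\chi\in N\mid a,t\Vdash\chi\},$$
and words act by $\varepsilon\cdot t=t$ and $(au)\cdot t=a\cdot(u\cdot t)$.

**Lemma 5.** *$\tau\models\psi$ iff $\mathsf X\psi\in w(\tau)\cdot t_{end}$.*

*Proof.* Let $t_i$ be the set of members of $N$ that hold at instant $i$, so $t_n=t_{end}$. The clauses for $\Vdash$ repeat those of Def. 2. Hence, by induction, a subformula $\chi$ holds at $i$ iff $a_i,t_i\Vdash\chi$. Also, for $i\ge1$, a constraint $c$ with lookahead holds at $i-1$ iff $\bar c\in a_i$. Therefore $t_{i-1}=a_i\cdot t_i$ for $i\ge1$, and $\psi$ holds at $0$ iff $\mathsf X\psi\in a_0\cdot t_0=w(\tau)\cdot t_{end}$. ∎

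**Definition 6.** A *DFA for $\psi$* consists of a finite set $Q$ of states, a set $Q_F\subseteq Q$ of final states, and total maps $\iota\colon\Theta_{cur}\to Q$ and $\Delta\colon Q\times\Theta\to Q$, such that for every trace $\tau$,
$$\tau\models\psi\quad\text{iff}\quad P_\tau:=\Delta(\iota(a_0),a_1\dots a_n)\in Q_F.$$

The map $\iota$ gives the transitions out of a separate initial state.

Lem. 5 provides such a DFA at once. Take sets of types as states, call $P$ final if $t_{end}\in P$, and put
$$\iota(a)=\{t\mid\mathsf X\psi\in a\cdot t\},\qquad\Delta(P,a)=\{t\mid a\cdot t\in P\}.$$
Then $P_\tau=\{t\mid\mathsf X\psi\in w(\tau)\cdot t\}$, which is final iff $\tau\models\psi$.

## Monitoring properties with lookahead

It remains to determine which words can follow a given trace. Let letters act on sets of assignments by preimage,
$$a\cdot E=\{\alpha\mid\alpha\xrightarrow{a}\beta\text{ for some }\beta\in E\},$$
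and define $E_u$ for $u\in\Theta^*$ by $E_\varepsilon=A$ and $E_{au}=a\cdot E_u$. Thus $E_u$ is the set of assignments at which some path labelled $u$ starts. An extension of $\tau$ is just a path from its last assignment $\alpha_n$, so
$$\{w(\sigma)\mid\sigma\text{ extends }\tau\}=\{w(\tau)\,u\mid u\in\Theta^*,\ \alpha_n\in E_u\}.\tag{1}$$

By Lem. 5 and (1), all we need to know about $u$ is the pair $(u\cdot t_{end},E_u)$. This suggests the following procedure, whose first line is run once per property.

> **procedure** Monitor($\psi,\tau$)
> 1. $M\leftarrow$ closure of $\{(t_{end},A)\}$ under $(t,E)\mapsto(a\cdot t,\,a\cdot E)$ for all $a\in\Theta$
> 2. $w\leftarrow w(\tau)$ and $T\leftarrow\{t\mid(t,E)\in M,\ \alpha_n\in E\}$
> 3. **if** $\mathsf X\psi\in w\cdot t_{end}$ **then return** (CS **if** $\mathsf X\psi\notin w\cdot t$ for some $t\in T$ **else** PS)
> 4. **else return** (CV **if** $\mathsf X\psi\in w\cdot t$ for some $t\in T$ **else** PV)

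**Example 7.** In Ex. 1, let $b$ be the letter "$x$ rises to a nonzero value" and $z$ the letter "$x$ rises to zero". Both traces have the same word $w$, and $\mathsf X\psi\in w\cdot t$ iff $t$ contains both $x'>x$ and $\mathsf X\psi$. For $t=u\cdot t_{end}$ this means $u\in b^*z\Theta^*$. For such $u$, the set $E_u$ is either empty or equal to $E_z=\{x<0\}$. So the verdict is CV after $\langle-3,-1\rangle$ and PV after $\langle-3,2\rangle$.

**Correctness.** We first recall the notions in the theorem of FMPW. A *node* is a pair $s=(P,\varphi)$ of a DFA state and a definable binary relation on $A$. Its *observation* and its *successor* under $a\in\Theta$ are
$$\mathrm{obs}(s)=(P,\operatorname{dom}\varphi),\qquad sa=(\Delta(P,a),\ \varphi;a).$$
Here $\varphi;a$ is the relation $\varphi$ followed by $\xrightarrow{a}$, which FMPW write as $\mathit{update}(\varphi,a)$.

The *root* at $P$ is $r_P=(P,\mathrm{id})$. The relation in $r_Pu$ is the *history constraint* $h(u)$. Being a composition of the relations $\xrightarrow{a}$, it relates the two ends of each path labelled $u$. Hence
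$$\mathrm{obs}(r_Pu)=(\Delta(P,u),\,E_u).\tag{2}$$

**Definition 8.** A *summary* $(\Phi,\sim)$ for a DFA consists of a set $\Phi$ of nodes that contains the roots and is closed under successors, and a decidable equivalence $\sim$ on $\Phi$, such that $s\sim s'$ implies

- (a) $\mathrm{obs}(s)=\mathrm{obs}(s')$, and
- (b) $sa\sim s'a$ for all $a\in\Theta$.

The summary is *finite* if $\sim$ has finitely many classes.

These are conditions (2a) and (2b) of Def. 27 in FMPW, where $\Phi$ is the least such set. We have split their classes by DFA state, which preserves finiteness. Their Def. 26 mentions words in $\Theta_{cur}\Theta^*$, but their Lem. 28 and Thm. 29 apply it to words in $\Theta^*$ read from any later state. We follow that use.

**Definition 9.** The *constraint graph* $G=\mathrm{CG}(P,\sim)$ is generated from $r_P$ as follows. For each node $s$ of $G$ and each $a\in\Theta$ such that the relation in $sa$ is nonempty, add an $a$-edge from $s$ to some $s'\in\Phi$ with $s'\sim sa$. The set $\mathrm{FSat}(G)$ is the union of $\operatorname{dom}\varphi$ over the nodes $(P',\varphi)$ of $G$ with $P'\in Q_F$. The set $\mathrm{FUns}(G)$ is the same union over the nodes with $P'\notin Q_F$.

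We can now prove the main theorem. Neither the summary nor the graph is assumed finite.

**Theorem 10** (FMPW, Thm. 29). *Take any DFA for $\psi$, a summary $(\Phi,\sim)$ for it, and a trace $\tau$ ending in $\alpha_n$. Let $P=P_\tau$ and $G=\mathrm{CG}(P,\sim)$.*

- *If $P\in Q_F$, the monitoring state is CS when $\alpha_n\in\mathrm{FUns}(G)$, and PS otherwise.*
- *If $P\notin Q_F$, the monitoring state is CV when $\alpha_n\in\mathrm{FSat}(G)$, and PV otherwise.*

*Proof.* Say that a node $s$ of $G$ *represents* $u$ if $s\sim r_Pu$. The root represents $\varepsilon$. If $s$ represents $u$, then $sa\sim r_Pua$ by (b). So, by (a) and (2), $s$ has an $a$-edge iff $E_{ua}\ne\emptyset$, and the target of that edge represents $ua$. By induction, every node of $G$ represents some word. Since $E_{ua}\subseteq E_u$, induction also shows that every $u$ with $E_u\neq\emptyset$ is represented.

By (a) and (2) again, $\alpha_n\in\mathrm{FSat}(G)$ iff some $u$ has $\alpha_n\in E_u$ and $\Delta(P,u)\in Q_F$. By (1), this says that some extension of $\tau$ satisfies $\psi$. Likewise, $\alpha_n\in\mathrm{FUns}(G)$ iff some extension violates $\psi$. As $P\in Q_F$ iff $\tau\models\psi$, the four cases are those of Def. 3. ∎

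For a finite summary, $G$ can be built with at most one node per class, which gives the monitor of FMPW. Solvability also has a direct proof that does not use Thm. 10.

**Theorem 11** (strengthening FMPW, Cor. 30). *If some DFA for $\psi$ has a finite summary, then* Monitor *terminates on every trace and returns the monitoring state.*

*Proof.* Fix any state $P$. By (a) and (2), the class of $r_Pu$ determines $E_u$, so there are finitely many sets $E_u$. The closure in line 1 is $M=\{(u\cdot t_{end},E_u)\mid u\in\Theta^*\}$, which is therefore finite. Preimages are definable and equality of definable sets is decidable, so line 1 terminates.

Now $T=\{u\cdot t_{end}\mid\alpha_n\in E_u\}$. By (1) and Lem. 5, the truth values of $\psi$ on the extensions of $\tau$ are exactly those of "$\mathsf X\psi\in w\cdot t$" for $t\in T$. Its value on $\tau$ itself is the one for $t=t_{end}$. Lines 3 and 4 thus implement Def. 3. ∎

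This proof uses neither condition (b), nor the decidability of $\sim$, nor the fact that the DFA recognizes $\psi$. The summary serves only to prove termination, whereas the procedure of FMPW must be supplied with $\sim$.

## A criterion for finite summary

The finiteness used in the last proof is also sufficient for a finite summary. Let $\mathcal E=\{E_u\mid u\in\Theta^*\}$. This family depends only on the constraint set $C$.

**Theorem 12.** *For every DFA for $\psi$, the following are equivalent: (i) the DFA has a finite summary; (ii) $\mathcal E$ is finite; (iii) line 1 of* Monitor *terminates.*

*Proof.* We showed above that (i) implies (ii). Statements (ii) and (iii) are equivalent because there are finitely many types and $\mathcal E$ is the projection of $M$.

Assume (ii), and write $\varphi\cdot E$ for the preimage of $E$ under a relation $\varphi$. Let $\Phi$ consist of all nodes $r_Pu$. Put $(P,\varphi)\sim(P',\varphi')$ iff $P=P'$ and $\varphi\cdot E=\varphi'\cdot E$ for every $E\in\mathcal E$. This is decidable, since $\mathcal E$ is a finite list of formulas. Taking $E=A$ gives (a). Condition (b) holds because $(\varphi;a)\cdot E=\varphi\cdot(a\cdot E)$ and $a\cdot E\in\mathcal E$. Finally, $h(u)\cdot E_v=E_{uv}$. So each class is determined by a state and a map $\mathcal E\to\mathcal E$, and there are finitely many classes. ∎

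For instance, without lookahead we have $\mathcal E=\{A\}$. In Ex. 1, $\mathcal E$ consists of $A$, $\emptyset$, $\{x<0\}$, $\{x\ge0\}$ and $\{x>0\}$. If $x$ ranges over $\mathbb Z$ instead, then $E_{b^kz}=\{x<-k\}$ for all $k\geq 0$, so no property containing these two integer constraints has finite summary.

## Conclusions

The main theorem of FMPW and its corollary follow from Lem. 5 and the identities (1) and (2). The short induction in Thm. 10 is what remains of their Lem. 28, and their Lem. 25 becomes immediate once formulas are read as relations. No normal form, end marker or NFA is needed.

Thm. 12 also shows a limitation of finite summary in this setting. Because the DFA is complete, the condition concerns all words, including those irrelevant to the verdict. A solvability criterion that exploits the temporal structure of a property must therefore go beyond finite summary.

## Appendix

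### The original automaton

No proof above depends on this appendix. Its purpose is to show that Thm. 10 applies to the automaton that FMPW construct.

Write $\mathsf X_w$ for $\neg\mathsf X\neg$ and $\mathsf G$ for "always". In $\psi$, replace each constraint $c$ by $\mathsf X_w\bar c$ if it has lookahead, and by $\bar c$ otherwise. Let $\theta$ be the negation normal form of the result, built from literals over $C$ with $\wedge,\vee,\mathsf X,\mathsf X_w,\mathsf G,\mathsf U$. At instant $i$, members of $C$ are evaluated on $(\alpha_{i-1},\alpha_i)$, with $\alpha_{-1}:=\alpha_0$. Each replacement preserves truth, so $\theta$ holds at $0$ iff $\tau\models\psi$.

*Formula states* are $\wedge,\vee$-combinations of subformulas of $\theta$ and of two fresh constants $\top,\bot$, simplified by the laws of bounded distributive lattices. Inside $\theta$, "true" is the constraint $v=v$. FMPW leave the simplification rules implicit. Some such convention is needed, since with the constant $\top$ under $\mathsf X$ the automaton for $\mathsf X\top$ would accept traces of length one.

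A *label* is a set of literals over $C$ and an end marker $\lambda$. For a constant $k$, a literal $l$ and $\circ\in\{\wedge,\vee\}$, put
$$\begin{aligned}
\delta(k)&=\{(k,\emptyset)\},\qquad \delta(l)=\{(\top,\{l\}),(\bot,\{\neg l\})\},\\
\delta(\mathsf X\chi)&=\{(\chi,\{\neg\lambda\}),(\bot,\{\lambda\})\},\\
\delta(\mathsf X_w\chi)&=\{(\chi,\{\neg\lambda\}),(\top,\{\lambda\})\},\\
\delta(\chi_1\circ\chi_2)&=\{(q_1\circ q_2,\varsigma_1\cup\varsigma_2)\mid(q_j,\varsigma_j)\in\delta(\chi_j),\ \varsigma_1\cup\varsigma_2\text{ satisfiable}\},\\
\delta(\mathsf G\chi)&=\delta(\chi\wedge\mathsf X_w\mathsf G\chi),\\
\delta(\chi_1\mathbin{\mathsf U}\chi_2)&=\delta(\chi_2\vee(\chi_1\wedge\mathsf X(\chi_1\mathbin{\mathsf U}\chi_2))).
\end{aligned}$$

The NFA starts in $\theta$ and has two extra states $q_+,q_-$ without outgoing transitions. Its final states are $\top$ and $q_+$. A pair $(q',\varsigma)\in\delta(q)$ gives a transition from $q$ labelled $\varsigma\setminus\{\lambda,\neg\lambda\}$. If $\lambda\notin\varsigma$, the target is $q'$. If $\lambda\in\varsigma$, the target is $q_+$ for $q'=\top$ and $q_-$ for $q'=\bot$, and otherwise there is no transition. The automaton of FMPW is the subset automaton of this NFA. On each letter, it follows the transitions whose labels that letter makes true.

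**Lemma 13.** *This subset automaton is a DFA for $\psi$.*

*Proof.* Fix $\tau=\alpha_0\dots\alpha_n$, and let $\lambda$ be true at $n$ only. Add an instant $n+1$ at which all literals, and all formulas with a temporal main operator, are false. No subformula of $\theta$ holds there, and $\top$ is the only formula state that does. Call $(q',\varsigma)$ *usable at $i$* if $\varsigma\setminus\{\neg\lambda\}$ is true at $i$. We claim, for $0\le i\le n$:

- (S) If $(q',\varsigma)\in\delta(q)$ is usable at $i$ and $q'$ holds at $i+1$, then $q$ holds at $i$.
- (C) There is $(q',\varsigma)\in\delta(q)$ such that $\varsigma$ is true at $i$, the truth value of $q'$ at $i+1$ is that of $q$ at $i$, and $q'$ is a constant if $i=n$.

We argue by induction along the definition of $\delta$. Constants and literals are immediate. For $\mathsf X\chi$ and $\mathsf X_w\chi$, the pair with the correct value of $\lambda$ gives (C). For (S), if $\chi$ holds at $i+1$, then $i<n$ and both formulas hold at $i$. The pair $(\top,\{\lambda\})$ is usable only at $n$, where $\mathsf X_w\chi$ holds. Both claims pass through $\wedge$ and $\vee$, because a union of labels is true iff its parts are, and a true label is satisfiable. The clauses for $\mathsf G$ and $\mathsf U$ replace a formula with one that is equivalent at all instants $i\le n$. This proves the claim.

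In $\theta$, the variables $V_{pre}$ occur only under next operators, so no label in $\delta(\theta)$ mentions them. At every instant, including $0$, the automaton therefore follows exactly the transitions whose labels are true there. Since $q_+$ and $q_-$ are dead ends, it accepts $w(\tau)$ iff there is a sequence $\theta=q_0,\dots,q_{n+1}=\top$ in which each $\delta(q_i)$ contains a pair $(q_{i+1},\varsigma_i)$ usable at $i$. By (S), such a sequence implies that $\theta$ holds at $0$. Conversely, if $\theta$ holds at $0$, then (C) produces such a sequence.

Finally, every letter is the last letter of the word of some trace. So (C) with $i=n$ shows that every nonempty successor set contains one of $\top,\bot,q_+,q_-$. The initial state $\{\theta\}$ is thus never re-entered, and the automaton has the form required by Def. 6. ∎
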